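\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\avint}{\mathop{\mathrm{Avg}}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Preservation of arbitrary function spaces and quasiconformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove a converse to Reimann's theorem for all homogeneous function spaces on $\R^n$ that are invariant under compactly supported diffeomorphisms and satisfy a weak nondegeneracy condition. Every Borel bijection inducing an isomorphism of such a space agrees almost everywhere with a quasiconformal map if the space is scale invariant, and with a bi-Lipschitz map otherwise. For $n\ge3$, boundedness in one direction, which is enough for BMO, is not enough in general.
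\end{abstract}
\noindent\textit{Mathematics Subject Classification (2020):}
Primary 30C65; Secondary 42B35, 46E35, 47B33.

\section{Introduction}
Let $n\ge2$ and let $\B$ be the unit ball of $\R^n$. We write $\avint_Eu=u_E$ for the mean of $u$ over $E$, and
\[
[u]_{\BMO}=\sup_B\avint_B|u-u_B|,
\]
where $B$ runs over all balls. A homeomorphism $f$ is \emph{$K$-quasiconformal} if $f\in W^{1,n}_\loc$ and $|Df|^n\le K\det Df$ almost everywhere, possibly after a reflection.

Reimann \cite{Reimann} showed in 1974 that quasiconformal maps preserve BMO. He also showed that a homeomorphism inducing an isomorphism of BMO is quasiconformal, provided it is ACL and differentiable almost everywhere. Astala \cite{Astala} replaced the regularity assumption by one on all subdomains. Recently Wen and Zhou \cite{WZ} removed it altogether, and they need boundedness of $u\mapsto u\circ f$ only. Their proof rests on Gotoh's density theorem for BMO \cite{Gotoh}.

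Theorems of this type have been found for one space after another. They are known for Royden algebras \cite{Nakai,Lewis}, for $W^{1,n}$ \cite{VG}, for Sobolev--Lorentz spaces \cite{HKM}, and for scale invariant Besov and Triebel--Lizorkin spaces \cite{BP,KKSS,BSS}. For various spaces that are not scale invariant, the changes of variables turn out to be bi-Lipschitz \cite{Vod}. The work \cite{KXZZ,LX} on the spaces $Q_\alpha$ asks which quasiconformal maps act on them. The proofs of the converse theorems use capacity or density estimates belonging to the space at hand, and those for $W^{1,n}$ and for BMO have little in common. This suggests the following.

\medskip
\noindent{\bf Question.} Does every scale invariant function space determine the quasiconformal structure of $\R^n$? Does every other homogeneous function space determine its Lipschitz structure?
\medskip

To make this precise, let $X$ be a vector space of locally integrable Borel functions on $\R^n$ with a seminorm, or a quasi-seminorm, $[\,\cdot\,]$. A Borel map $g:\R^n\to\R^n$ \emph{acts on $X$ with constant $A$} if $u\circ g\in X$ and $[u\circ g]\le A[u]$ for all $u\in X$. An \emph{automorphism} of $X$ is a Borel bijection $f$ of $\R^n$ such that both $f$ and $f^{-1}$ act on $X$. We call $X$ \emph{homogeneous of degree $\gamma\in\R$} if
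\begin{itemize}
\item[(X1)] $C_c^\infty(\R^n)\subset X$, and $\avint_\B|u-u_\B|\le C[u]$ for all $u\in X$;
\item[(X2)] $u\circ\sigma\in X$ and $[u\circ\sigma]=\lambda^\gamma[u]$ for all $u\in X$ and all similarities $\sigma$ of ratio $\lambda$;
\item[(X3)] every smooth diffeomorphism equal to the identity outside a compact set acts on $X$.
\end{itemize}
For a space of equivalence classes one may take all Borel representatives. When $f$ is a homeomorphism one may instead take only the continuous ones, so that nothing is assumed about null sets.

Some nondegeneracy is needed, since every measure preserving bijection is an automorphism of $L^p$, $1\le p\le\infty$. Either of two conditions will serve. We say that $X$ is \emph{unbounded} if there is no constant $C$ such that $\operatorname{ess\,sup}u-\operatorname{ess\,inf}u\le C[u]$ for all $u\in X$. We say that $X$ has \emph{no jumps} if for all $M,\delta>0$ there is $\eta>0$ with the following property: if $[v]\le M$ and $v$ takes each of the values $0$ and $1$ on a subset of $\B$ of measure at least $\delta|\B|$, then
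\[
|\{x\in\B:v(x)\notin\{0,1\}\}|>\eta|\B|.
\]
With these definitions both parts of the Question have a positive answer, and continuity of the map need not be assumed.

\begin{theorem}\label{main}
Let $X$ be homogeneous of degree $\gamma$, and let $f$ be an automorphism of $X$ such that $f$ and $f^{-1}$ act with constant $A$.
\begin{itemize}
\item[\rm(i)] Suppose that $\gamma=0$, and that $X$ is unbounded or has no jumps. Then $f$ agrees almost everywhere with a $K$-quasiconformal homeomorphism of $\R^n\cup\{\infty\}$.
\item[\rm(ii)] Suppose that $\gamma>0$, or that $\gamma<0$ and $X$ has no jumps. Then $f$ agrees almost everywhere with a $K$-bi-Lipschitz homeomorphism of $\R^n$.
\end{itemize}
In both cases $K$ depends only on $X$ and $A$.
\end{theorem}

The hypotheses are easy to check. The spaces BMO, VMO and $Q_\alpha$, $0<\alpha<1$, have degree $0$ and are unbounded, as truncations of $\log|x|$ show. A space has no jumps as soon as, for some $1<p<\infty$,
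\[
\int_\B\int_\B\frac{|v(x)-v(y)|^p}{|x-y|^{n+1}}\,dx\,dy\le C[v]^p .
\]
Otherwise, truncation and compactness would give a nonconstant indicator function for which the integral is finite, and there is none \cite{Brezis}. This covers $\dot W^{1,p}$ for $p>1$, its Lorentz and Morrey versions with exponents greater than $1$, and the Royden algebra $L^\infty\cap\dot W^{1,n}$. It also covers $\dot B^s_{p,q}$ and $\dot F^s_{p,q}$ for $0<s<1$, $1/s<p<\infty$ and $1\le q\le\infty$.

Theorem \ref{main} thus supplies the converse of any invariance theorem for such a space. If all quasiconformal maps act on $X$ in case (i), or all bi-Lipschitz maps in case (ii), then these are exactly the homeomorphisms inducing an isomorphism of $X$. For the first alternative see \cite{Reimann,KYZ}.

Theorem \ref{main} assumes that $f^{-1}$ acts as well, whereas \cite{WZ} does not. The next two results explain the difference. For Sobolev homeomorphisms one direction is enough.

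\begin{theorem}\label{sobolev}
Let $X$ be as in Theorem \ref{main}{\rm(i)}. If a homeomorphism $f\in W^{1,1}_\loc(\R^n,\R^n)$ of $\R^n$ acts on $X$ with constant $A$, then $f$ is $K$-quasiconformal, with $K$ depending only on $X$ and $A$.
\end{theorem}

Together with the Sobolev regularity proved for BMO in \cite[Lemma 6]{WZ}, this gives back the theorem of Wen and Zhou. That regularity, however, does not extend to general spaces.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[\rm(i)] For $n\ge3$ there is an unbounded homogeneous space $X$ of degree $0$, with $L^\infty\subset X\subset\BMO$, on which all bi-Lipschitz homeomorphisms act, and also a volume preserving homeomorphism that is not quasiconformal.
\item[\rm(ii)] For $n\ge2$ there is an unbounded space satisfying {\rm(X1)} and {\rm(X2)} with $\gamma=0$ that has a smooth automorphism which is not quasiconformal.
\end{itemize}
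\end{theorem}

So neither the assumption on $f^{-1}$, for $n\ge3$, nor (X3) can be dropped from Theorem \ref{main}. We do not know whether Theorem \ref{sharp}(i) holds in the plane.

The proof of Theorem \ref{main}(i) uses no derivatives. We show that a map acting on $X$ cannot send a definite part of a ball into a tiny ball and another definite part far away; see Lemma \ref{tame}. Each ball $B$ then has a well determined ball $\Phi(B)$ carrying most of its image; see Lemma \ref{coarse}. These balls play the role of the quantiles in \cite{WZ}. The main point is that $f(B)$ could still be very thin in $\Phi(B)$. To exclude this we use
\[
w=f^{-1}\circ b\circ f,
\]
where the diffeomorphism $b$ fixes half of the image of $B$ and translates another part of it by a random vector. As $w$ fixes half of $B$, it cannot move the other part far. Hence the image of a multiple of $B$ fills a definite portion of a ball comparable to $\Phi(B)$; see Lemma \ref{key}. It follows that $\Phi$ is a quasi-isometry of hyperbolic space, and $f$ is its boundary map. For $\gamma<0$ the same map $w$ would create a jump if $f$ expanded a ball; see Lemma \ref{upper}. Conjugation of compactly supported maps is familiar from the reconstruction of a manifold from its diffeomorphism group \cite{Filipkiewicz}, although our use of it is different.

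Theorem \ref{sobolev} is proved by blowing up, as in \cite{Reimann} and in the lemmas of Zhang and Zhou in \cite[Lemmas 8--10]{WZ}. Their logarithmic test functions are not available in a general space, and we compose singular blow-ups with each other instead. The map in Theorem \ref{sharp}(i) is built from a Weierstrass function and a Peano curve.

\section{Proof of Theorem \ref{main}}

Let $X$, $f$ and $A$ be as in Theorem \ref{main}. Unless otherwise indicated, $C$ and $c$ depend only on $X$ and $A$. Balls are open, $r(B)$ is the radius of $B$, and $\lambda B$ is the concentric ball of radius $\lambda r(B)$. By (X1) and (X2),
\begin{equation}\label{osc}
\avint_{x\in B}\avint_{x'\in B}|u(x)-u(x')|\le Cr(B)^\gamma[u]
\end{equation}
for all $u\in X$ and all balls $B$.

Fix a smooth function $\phi$ on $[0,\infty)$ with $\phi=1$ on $[0,1]$, $\phi>0$ on $[0,3)$, $\phi=0$ on $[3,\infty)$ and $-\frac23\le\phi'\le0$. Put
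\[
\psi(y)=\phi(|y|),\qquad b(y)=y+\psi(y)e_1 .
\]
Then $b$ is a diffeomorphism as in (X3). For $D=B(y_0,t)$ let $\psi_D(y)=\psi((y-y_0)/t)$, so that $[\psi_D]=t^{-\gamma}[\psi]$. For $y_0\in\R^n$ and $a\ne0$ let
\[
b_{y_0,a}(y)=y+\phi\Big(\frac{|y-y_0|}{|a|}\Big)a,\qquad
w_{y_0,a}=f^{-1}\circ b_{y_0,a}\circ f.
\]
The map $b_{y_0,a}$ is the translation by $a$ on $B(y_0,|a|)$ and the identity outside $B(y_0,3|a|)$. It is conjugate to $b$ by a similarity, and such a conjugation does not change the constant with which a map acts. Hence
\begin{equation}\label{conj}
w_{y_0,a}\text{ and its inverse act on $X$ with a constant $C$ independent of }y_0,a .
\end{equation}

For a Borel map $g$ and a ball $B$, define the probability measure
\[
\nu_{g,B}(E)=\frac{|B\cap g^{-1}(E)|}{|B|}.
\]
For $0<\delta\le\frac12$ let
\[
\rho_\delta(g,B)=\inf\{r(D):D\text{ is a ball and }\nu_{g,B}(D)\ge1-\delta\}.
\]
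If $g$ is injective, then $\nu_{g,B}$ has no atoms, and so $\rho_\delta(g,B)>0$. At this scale the measure splits into two separated parts.

\begin{lemma}\label{split}
There is $c_n\in(0,\frac12)$, depending only on $n$, with the following property. Let $g$ be injective, let $\rho=\rho_\delta(g,B)$, and let $D$ be a ball with $\nu_{g,B}(D)\ge1-\delta$ and $r(D)\le2\rho$. Then some ball $D_0$ of radius $\rho/10$ meets $D$ and satisfies
\[
\nu_{g,B}(D_0)\ge c_n,\qquad \nu_{g,B}(6D_0)<1-\delta .
\]
\end{lemma}
\begin{proof}
Cover $D$ by at most $C(n)$ balls of radius $\rho/10$ that meet $D$, and let $D_0$ be the one of largest measure. The second inequality holds because $r(6D_0)<\rho$.
\end{proof}

We first treat $\gamma=0$. Call a Borel map $g$ \emph{tame}, with \emph{control} $\Lambda:(0,1)\to[1,\infty)$, if for all balls $B,D$ and all $\delta\in(0,1)$,
\[
\nu_{g,B}(D)\ge\delta\quad\Longrightarrow\quad\nu_{g,B}(\Lambda(\delta)D)\ge1-\delta .
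\]
The next lemma and \eqref{conj} are all that part (i) needs to know about $X$.

\begin{lemma}\label{tame}
Let $X$ be as in Theorem \ref{main}{\rm(i)}. If $g$ acts on $X$ with constant $A$, then $g$ is tame, with a control depending only on $X$ and $A$.
\end{lemma}
\begin{proof}
Since $\gamma=0$, we may compose $g$ with similarities on either side. Fix $\delta$, and write $\nu=\nu_{g,B}$.

Suppose first that $X$ is unbounded. Given $M>0$, there is $u\in X$ with $[u]\le1$ whose values at two Lebesgue points differ by more than $M$. By (X2) we may assume that these points are $0$ and $e_1$. Put $v=u\circ b-u$. Then $[v]\le C$, with $C$ independent of $M$, and $v(y)=0$ for $|y|\ge3$. On $\B$ we have $v(y)=u(y+e_1)-u(y)$. Hence there is $\varepsilon\in(0,1)$, depending only on $X$ and $M$, such that
\[
\avint_{B(0,\varepsilon)}|v|\ge M .
\]
Assume that $\nu(D)\ge\delta$ and $\nu(\frac5\varepsilon D)<1-\delta$, and normalize so that $D=B(0,\varepsilon)$. If $|y|<\varepsilon$ and $|y'|\ge5$, then
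\[
\avint_{|a|<2\varepsilon}|v(y+a)-v(y'+a)|=\avint_{B(y,2\varepsilon)}|v|\ge2^{-n}M .
\]
Apply \eqref{osc} to the functions $x\mapsto v(g(x)+a)$ and average over $|a|<2\varepsilon$. This gives $\delta^22^{-n}M\le C$, which is false for $M$ large. For such an $M$ we can take $\Lambda(\delta)=5/\varepsilon$.

Suppose next that $X$ has no jumps. Let $\eta$ correspond to $M=A[\psi]$ and $\delta$, and take an integer $N>1/\eta$. Assume that $\nu(D)\ge\delta$ and $\nu(3^ND)<1-\delta$, and normalize so that $B=\B$. For some $0\le j<N$ we have $\nu(3^{j+1}D\setminus3^jD)<\eta$. The function $v=\psi_{3^jD}\circ g$ satisfies $[v]\le M$. It equals $1$ on $g^{-1}(D)$ and $0$ outside $g^{-1}(3^ND)$, and it takes other values only on $g^{-1}(3^{j+1}D\setminus3^jD)$. This contradicts the choice of $\eta$, so we can take $\Lambda(\delta)=3^N$.
\end{proof}

Identify the ball $B(x,r)$ with the point $(x,r)$ of the upper half-space $\mathbb H^{n+1}$, and let $d$ be the hyperbolic distance. A bound for $d(B,B')$ is quantitatively equivalent to a pair of inclusions $B\subset CB'$ and $B'\subset CB$. For an injective map $g$ and each ball $B$, choose a ball $\Phi_g(B)$ with
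\[
\nu_{g,B}(\Phi_g(B))\ge\tfrac12,\qquad r(\Phi_g(B))\le2\rho_{1/2}(g,B).
\]

\begin{lemma}\label{coarse}
Let $g$ be injective and tame. The following hold with constants depending only on $n$, the control and the indicated parameter.
\begin{itemize}
\item[\rm(a)] If $\nu_{g,B}(D)\ge\delta$, then $\Phi_g(B)\subset C(\delta)D$.
\item[\rm(b)] $d(\Phi_g(B),\Phi_g(B'))\le Cd(B,B')+C$ for all balls $B,B'$.
\item[\rm(c)] For almost every $x$, the point $\Phi_g(B(x,r))$ of $\mathbb H^{n+1}$ tends to $(g(x),0)$ as $r\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $\delta<\frac12$. The ball $D'=\Lambda(\delta)D$ has $\nu_{g,B}(D')>\frac12$. Hence it meets $\Phi_g(B)$, and $r(\Phi_g(B))\le2r(D')$. Thus $\Phi_g(B)\subset5D'$.

(b) Let $B'\subset B$ and $|B'|\ge\theta|B|$. Since $\nu_{g,B}(\Phi_g(B'))\ge\theta/2$, part (a) gives $\Phi_g(B)\subset C(\theta)\Phi_g(B')$. By tameness, the ball $D=\Lambda(\theta/2)\Phi_g(B)$ has $\nu_{g,B}(D)\ge1-\theta/2$. Therefore $\nu_{g,B'}(D)\ge\frac12$, and (a) gives $\Phi_g(B')\subset C(\theta)\Phi_g(B)$. Two balls at distance at most $1$ lie in a third ball of comparable measure, so their images are at bounded distance. Subdividing a geodesic gives (b).

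(c) Let $x$ be a point of approximate continuity of $g$, and let $\varepsilon>0$. For small $r$ we have $\nu_{g,B(x,r)}(B(g(x),\varepsilon))\ge\frac12$. By (a), $\Phi_g(B(x,r))\subset B(g(x),C\varepsilon)$.
\end{proof}

By Lemma \ref{tame} and \eqref{conj}, the maps $f$, $f^{-1}$ and $w_{y_0,a}$ are tame with a common control $\Lambda$. Write $\Phi=\Phi_f$ and $\Psi=\Phi_{f^{-1}}$. The two maps describe Lebesgue measure on different sides of $f$, and so far nothing relates them. The relation comes from $w_{y_0,a}$.

\begin{lemma}\label{key}
There is a constant $C_0$ such that $\Psi(\Phi(B))\subset C_0B$ for every ball $B$.
\end{lemma}
\begin{proof}
Let $D_0=B(y_0,s)$ be given by Lemma \ref{split} for $g=f$, $\delta=\frac12$ and $D=\Phi(B)$. Put
\[
E=B\cap f^{-1}(D_0),\qquad R=\{a\in\R^n:s\le|a|\le2s\},\qquad \lambda=\Lambda(c_n/2).
\]
Then $|E|\ge c_n|B|$.

Let $a\in R$. The map $b_{y_0,a}$ is the identity outside $6D_0$, and $\nu_{f,B}(6D_0)<\frac12$. So $w_{y_0,a}$ fixes more than half of $B$. By tameness,
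\[
|\{x\in B:w_{y_0,a}(x)\notin\lambda B\}|\le\tfrac12c_n|B|\le\tfrac12|E| .
\]
For $x\in E$ we have $w_{y_0,a}(x)=f^{-1}(f(x)+a)$. Thus
\[
|\{x\in E:f(x)+a\in f(\lambda B)\}|\ge\tfrac12|E|\qquad\text{for every }a\in R .
\]
By Fubini's theorem there is $x\in E$ such that
\[
|\{a\in R:f(x)+a\in f(\lambda B)\}|\ge\tfrac12|R| .
\]
All the points $f(x)+a$ lie in $3D_0$. Consequently
\[
\nu_{f^{-1},3D_0}(\lambda B)=\frac{|3D_0\cap f(\lambda B)|}{|3D_0|}\ge\frac1{2\cdot3^n},
\]
and Lemma \ref{coarse}(a), applied to $f^{-1}$, gives $\Psi(3D_0)\subset CB$. The balls $3D_0$ and $\Phi(B)$ meet and have comparable radii. By Lemma \ref{coarse}(b), $\Psi(\Phi(B))\subset C\Psi(3D_0)$, and the lemma follows.
\end{proof}

The inclusion improves itself.

\begin{lemma}\label{inverse}
For every ball $B$ we have $d(\Psi(\Phi(B)),B)\le C$ and $d(\Phi(\Psi(B)),B)\le C$.
\end{lemma}
\begin{proof}
Write $T=\Psi\circ\Phi$, and let $B^*$ be a translate of $B$ by a vector of length $3C_0r(B)$. By Lemma \ref{coarse}(b), $T(B^*)\subset C_1T(B)$ for some constant $C_1\ge1$. By Lemma \ref{key}, the ball $C_1T(B)$ then meets both $C_0B$ and $C_0B^*$, which are a distance $C_0r(B)$ apart. Hence $r(T(B))\ge cr(B)$. Together with $T(B)\subset C_0B$, this proves the first estimate. The second follows by exchanging $f$ and $f^{-1}$.
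\end{proof}

We use the following classical theorem \cite{ET,Mostow}; see also \cite[Chapter 22]{DK}. Suppose that two self-maps $\Phi,\Psi$ of $\mathbb H^{n+1}$ satisfy the estimates of Lemma \ref{coarse}(b) and Lemma \ref{inverse} with a constant $C$. Then there is a $K(n,C)$-quasiconformal homeomorphism $F$ of $\R^n\cup\{\infty\}$ such that $\Phi(p)\to F(\xi)$ whenever $p$ tends to a boundary point $\xi$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By Lemmas \ref{coarse}(b) and \ref{inverse}, the theorem just quoted applies to $\Phi$ and $\Psi$. Lemma \ref{coarse}(c) shows that $f=F$ almost everywhere.
\end{proof}

We turn to $\gamma\ne0$. Let $g$ be $f$ or $f^{-1}$. Applying \eqref{osc} to $\psi_D\circ g$ gives, for all balls $B$ and $D$,
\begin{equation}\label{bump}
\nu_{g,B}(D)\,\big(1-\nu_{g,B}(3D)\big)\le C\Big(\frac{r(B)}{r(D)}\Big)^{\gamma}.
\end{equation}
For the ball $D_0$ of Lemma \ref{split} this becomes
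\begin{equation}\label{scale}
c_n\delta\le C\Big(\frac{r(B)}{\rho_\delta(g,B)}\Big)^\gamma .
\end{equation}

\begin{lemma}\label{thin}
If $\gamma<0$, then $|D\cap f(B)|\le C\,(r(B)/r(D))^{|\gamma|}\,|D|$ for all balls $B,D$.
\end{lemma}
\begin{proof}
By \eqref{scale}, $\rho_{1/2}(f^{-1},D)\ge c\,r(D)$. If $3r(B)<c\,r(D)$, it follows that $\nu_{f^{-1},D}(3B)<\frac12$. The claim is then \eqref{bump} for $g=f^{-1}$, with the roles of $B$ and $D$ exchanged. In the remaining case it is trivial.
\end{proof}

\begin{lemma}\label{upper}
Let $X$ be as in Theorem \ref{main}{\rm(ii)} and let $\delta=2^{-n-2}$. Then $\rho_\delta(f,B)\le Cr(B)$ for every ball $B$.
\end{lemma}
\begin{proof}
For $\gamma>0$ this is \eqref{scale}. Let $\gamma<0$. After conjugating $f$ by a similarity we may assume $B=\B$. Let $D_0=B(y_0,s)$ be given by Lemma \ref{split}, so that $s=\rho_\delta(f,\B)/10$. We have to bound $s$.

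Put $R=\{a:s\le|a|\le2s\}$. For $a\in R$ let $b_a=b_{y_0,a}$ and $v_a=\psi\circ w_{y_0,a}$. By \eqref{conj}, $[v_a]\le C$. Set
\[
Z_a=\{x\in\B:b_a(f(x))\ne f(x)\text{ and }b_a(f(x))\in f(3\B)\}.
\]
For $x\in\B$ we have $v_a(x)=1$ if $b_a(f(x))=f(x)$, and $v_a(x)=0$ if $b_a(f(x))\notin f(3\B)$. Hence:
\begin{itemize}
\item $v_a=1$ on $\B\setminus f^{-1}(6D_0)$, a set of measure at least $\delta|\B|$;
\item $v_a=0$ on $(\B\cap f^{-1}(D_0))\setminus Z_a$, a set of measure at least $c_n|\B|-|Z_a|$;
\item $v_a$ takes only the values $0$ and $1$ on $\B\setminus Z_a$.
\end{itemize}
Since $X$ has no jumps, there is $c_1=c_1(X,A)>0$ such that
\begin{equation}\label{Za}
|Z_a|\ge c_1|\B|\qquad\text{for every }a\in R .
\end{equation}

We now bound the mean of $|Z_a|$ from above. Fix $x\in\B$, let $y=f(x)$, and put $h(t)=\phi(|y-y_0|/t)$. Then $h$ is nondecreasing and $b_a(y)=y+h(|a|)a$. If $x\in Z_a$, then $h(|a|)>0$. Let $0<\tau<1$, and choose $t_\tau\in(1,3)$ with $\phi(t_\tau)=\tau$. Note that $t_\tau\to3$ as $\tau\to0$.

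If $0<h(|a|)<\tau$, then $|y-y_0|/3<|a|<|y-y_0|/t_\tau$. The points $a\in R$ with this property form a set of measure at most $C(3/t_\tau-1)|R|$.

On $\{a\in R:h(|a|)\ge\tau\}$ the map $a\mapsto y+h(|a|)a$ is injective. It takes values in $B(y,3s)$, and its Jacobian is $h^{n-1}(h+|a|h')\ge\tau^n$. By Lemma \ref{thin}, the part of this set that is mapped into $f(3\B)$ has measure at most
\[
\tau^{-n}|B(y,3s)\cap f(3\B)|\le C\tau^{-n}s^{-|\gamma|}|R| .
\]
Integrating over $x\in\B$ and using \eqref{Za}, we obtain
\[
c_1\le C(3/t_\tau-1)+C\tau^{-n}s^{-|\gamma|}.
\]
Choose $\tau$ so that the first term on the right is at most $c_1/2$. Then $s\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $\delta=2^{-n-2}$. By Lemma \ref{upper}, for each ball $B$ there is a ball $D_B$ with $r(D_B)\le Cr(B)$ and $\nu_{f,B}(D_B)\ge1-\delta$. If $B'\subset B$ and $r(B')=r(B)/2$, then $\nu_{f,B'}(D_B)\ge\frac34$, so $D_B$ meets $D_{B'}$.

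Let $x$ be a point of approximate continuity of $f$. The balls $D_{B(x,r)}$ shrink to $f(x)$ as $r\to0$. Summing over dyadic radii shows that $D_{B(x,r)}\subset B(f(x),Cr)$ for all $r$. If $x'$ is another such point and $r=|x-x'|$, then $D_{B(x',r)}$ meets $D_{B(x,2r)}$. Hence $|f(x)-f(x')|\le C|x-x'|$. So $f$ agrees almost everywhere with a $C$-Lipschitz map $F$. In the same way $f^{-1}$ agrees almost everywhere with a $C$-Lipschitz map $G$, and by \eqref{conj} each $w_{y_0,a}$ agrees almost everywhere with a $C$-Lipschitz map $F_{y_0,a}$.

It remains to show that $G=F^{-1}$. This needs an argument because $f$ was not assumed to preserve null sets. Fix $x_0$, put $y_0=F(x_0)$, and take $x_1$ with $F(x_1)\ne y_0$. As $f$ is injective, $x_1$ can be taken arbitrarily close to $x_0$. If $3|a|<|F(x_1)-y_0|$, then $F_{y_0,a}$ is the identity near $x_1$. By Fubini's theorem, for almost every $a$ we have $f^{-1}(f(x)+a)=G(F(x)+a)$ for almost every $x$. For these $a$, continuity gives $F_{y_0,a}(x_0)=G(y_0+a)$. Therefore
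\[
|G(y_0+a)-x_1|\le C|x_0-x_1|
\]
for almost every small $a$. Letting $a\to0$ and then $x_1\to x_0$, we get $G(F(x_0))=x_0$. By symmetry, $F\circ G$ is the identity too.
\end{proof}

\section{Proof of Theorem \ref{sobolev}}

Increase $A$ so that $A\ge1$ and $b$ acts with constant $A$. Let $\mathcal F$ be the set of all homeomorphisms of $\R^n$ that act on $X$ with constant $A$. It contains $b$ and the similarities, and it is stable under composition with similarities on either side. Let $\mathcal L$ be the set of linear maps of norm $1$ that are limits, locally in measure, of sequences in $\mathcal F$. Local convergence in measure is metrizable, so $\mathcal L$ is compact.

\begin{lemma}\label{words}
Every finite composition of maps from $\mathcal F\cup\mathcal L$ is tame.
\end{lemma}
\begin{proof}
First, suppose that $g_j\to g$ almost everywhere and that the $g_j$ are tame with control $\Lambda$. Then $g$ is tame with control $3\Lambda(\delta/2)$. Indeed, if $\nu_{g,B}(D)\ge\delta$, then $\nu_{g_j,B}(2D)\ge\delta/2$ for large $j$. So $\nu_{g_j,B}(2\Lambda(\delta/2)D)\ge1-\delta/2$, and we may let $j\to\infty$.

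Fix $k$. We show by induction on $i$ that the compositions of $k$ maps, of which $i$ belong to $\mathcal L$ and the rest to $\mathcal F$, have a common control. For $i=0$ this is Lemma \ref{tame}. For $i\ge1$ write the composition as $g=g'\circ L\circ g''$, where $L\in\mathcal L$ and $g',g''$ are continuous. Choose $f_j\in\mathcal F$ converging to $L$ outside a Borel null set $Z$. By Fubini's theorem there is $a\in\R^n$ such that $g''(x)+a\notin Z$ for almost every $x$. The maps $\widetilde f_j=f_j(\cdot+a)-La$ belong to $\mathcal F$, and $g'\circ\widetilde f_j\circ g''\to g$ almost everywhere. The induction hypothesis and the first paragraph complete the step.
\end{proof}

\begin{lemma}\label{invertible}
Every $L\in\mathcal L$ is invertible.
\end{lemma}
\begin{proof}
Suppose that $L\in\mathcal L$ is singular. Then $\ker L$ and $(\ker L)^\perp$ are both nontrivial. If $P$ is a linear map of rank $k\ge2$, take two orthogonal unit vectors in its range. Choose an orthogonal map $O$ sending the first into $\ker L$ and the second into $(\ker L)^\perp$. Then $LOP$ has rank between $1$ and $k-1$. Starting from $P=L$ and repeating, we reach a map of rank one.

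Any two linear maps of rank one differ by similarities on the two sides. So the projections $P_i(x)=x_ie_i$ are finite compositions of maps from $\mathcal F\cup\mathcal L$. By Lemma \ref{words} the map
\[
g(x)=P_1(b(P_2(x)))=\phi(|x_2|)e_1
\]
is tame. But $g=e_1$ where $|x_2|\le1$, and $g=0$ where $|x_2|\ge3$. Taking $B=4\B$ and arbitrarily small balls $D$ centered at $e_1$ contradicts tameness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Since $f\in W^{1,1}_\loc$, it is approximately differentiable at almost every $x$. If $Df(x)\ne0$ at such a point, then the maps
\[
z\mapsto\frac{f(x+rz)-f(x)}{r|Df(x)|}
\]
belong to $\mathcal F$ and converge locally in measure to $Df(x)/|Df(x)|$ as $r\to0$. So this linear map belongs to $\mathcal L$. By Lemma \ref{invertible} and the compactness of $\mathcal L$,
\[
|Df|^n\le K|\det Df|\qquad\text{almost everywhere},
\]
where $K$ depends only on $X$ and $A$. The area formula gives $\int_B|\det Df|\le|f(B)|$ for every ball $B$, so $f\in W^{1,n}_\loc$. The Jacobian of a $W^{1,n}_\loc$ homeomorphism does not change sign \cite{HM}. Hence $f$ is $K$-quasiconformal.
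\end{proof}

\section{Proof of Theorem \ref{sharp}}

Both spaces come from one construction.

\begin{lemma}\label{space}
Let $\mathcal S$ be a semigroup of homeomorphisms of $\R^n$ that contains the similarities. Let $\ell:\mathcal S\to[0,\infty)$ vanish on similarities and satisfy $\ell(g\circ h)\le\ell(g)+\ell(h)$. Suppose that for each $k$,
\begin{equation}\label{logs}
C_k:=\sup\{[\log|g|]_{\BMO}:g\in\mathcal S,\ \ell(g)\le k\}<\infty .
\end{equation}
Let $X$ consist of the Borel functions $u$ for which
\[
[u]=\sup_{g\in\mathcal S}2^{-\ell(g)}[u\circ g]_{\BMO}<\infty .
\]
Then $X$ satisfies {\rm(X1)} and {\rm(X2)} with $\gamma=0$. It is unbounded, it lies in $\BMO$, it contains all bounded Borel functions, and every $h\in\mathcal S$ acts on it.
\end{lemma}
\begin{proof}
Subadditivity gives $[u\circ h]\le2^{\ell(h)}[u]$, and (X2) follows. Also $[u]_{\BMO}\le[u]\le2\sup|u|$, which gives (X1) and the inclusions. For $T>0$ let
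\[
u_T(y)=\max\{0,1-T^{-1}\log^+|y|\}.
\]
This function has essential oscillation $1$, and it is a $T^{-1}$-Lipschitz function of $\log|y|$. Hence $[u_T]\le\max\{2C_k/T,\,2^{1-k}\}$ for every $k$. So $[u_T]\to0$ as $T\to\infty$, and $X$ is unbounded.
\end{proof}

In both applications the maps in $\mathcal S$ and their inverses preserve null sets. Thus $[u]$ depends only on the equivalence class of $u$, and $L^\infty\subset X$.

For part (i) we verify \eqref{logs} through a property that is stable under composition. A \emph{disc} is a round disc in a two-dimensional affine subspace of $\R^n$. A set \emph{$\varepsilon$-fills} a disc of radius $t$ if every point of the disc is within distance $\varepsilon t$ of the set. An increasing function $\omega:(0,\infty)\to(0,\infty)$ is a \emph{gauge} of a map $g$ if there are $C\ge1$, $\beta\in(0,1]$ and a function $c:(0,1)\to(0,1]$, called the \emph{data}, such that
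\begin{itemize}
\item[(G1)] $\kappa\,\omega(t)\le\omega(\kappa t)\le\kappa^\beta\omega(t)$ for $t>0$ and $0<\kappa\le1$;
\item[(G2)] $|g(p)-g(q)|\le C\omega(|p-q|)$ for $p\ne q$;
\item[(G3)] for each $\varepsilon\in(0,1)$ and each disc $\Delta$ of radius $t$, the set $g(\Delta)$ $\varepsilon$-fills a disc of radius at least $c(\varepsilon)\omega(t)$.
\end{itemize}
A similarity of ratio $\lambda$ has the gauge $\lambda t$, with all data equal to $1$.

\begin{lemma}\label{gauge}
\begin{itemize}
\item[\rm(a)] If $g_1,g_2$ have gauges $\omega_1,\omega_2$, then $g_2\circ g_1$ has the gauge $\omega_2\circ\omega_1$, with data depending only on those of $g_1$ and $g_2$.
\item[\rm(b)] An $L$-bi-Lipschitz map has the gauge $t$, with data depending only on $L$ and $n$.
\item[\rm(c)] If $g$ has a gauge, then $[\log|g|]_{\BMO}$ is bounded in terms of $n$ and the data.
\end{itemize}
\end{lemma}
\begin{proof}
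(a) Denote the data by $C_i,\beta_i,c_i$. Conditions (G1) and (G2) for the composition follow directly from those for $g_1$ and $g_2$. Given $\varepsilon$, choose $\varepsilon'\in(0,1)$ with $C_2(\varepsilon')^{\beta_2}\le\frac\varepsilon2c_2(\varepsilon/2)$. Let $\Delta$ have radius $t$. The set $g_1(\Delta)$ $\varepsilon'$-fills a disc $\Delta_1$ of radius $t_1\ge c_1(\varepsilon')\omega_1(t)$. The set $g_2(\Delta_1)$ $\frac\varepsilon2$-fills a disc $\Delta_2$ of radius
\[
t_2\ge c_2(\varepsilon/2)\,\omega_2(t_1)\ge c_2(\varepsilon/2)\,c_1(\varepsilon')\,\omega_2(\omega_1(t)).
\]
Every point of $g_2(\Delta_1)$ is within $C_2\omega_2(\varepsilon't_1)\le\varepsilon t_2/2$ of $g_2(g_1(\Delta))$. So the latter set $\varepsilon$-fills $\Delta_2$.

(b) Only (G3) needs proof. Suppose it fails for some $\varepsilon$. After rescaling, we get $L$-bi-Lipschitz maps $g_j$ of a fixed unit disc $\Delta$, vanishing at its center, such that $g_j(\Delta)$ $\varepsilon$-fills no disc of radius at least $1/j$. A subsequence converges uniformly to a bi-Lipschitz map $g$. By Rademacher's theorem $g$ is differentiable at some interior point of $\Delta$, and its differential there is injective. Hence $g(\Delta)$ $\frac\varepsilon2$-fills some disc. Then $g_j(\Delta)$ $\varepsilon$-fills the same disc for infinitely many $j$, a contradiction.

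(c) Here constants depend on $n$ and the data. By (G3) with $\varepsilon=\frac14$ and by (G1), every cube of side $s$ contains a point $p$ with $|g(p)|\ge2c_0\omega(s)$, where $c_0>0$. By (G1) and (G2) there is an integer $N\ge2$ such that, when the cube is divided into $N^n$ equal subcubes, $|g|\ge c_0\omega(s)$ on one of them. Let $Q$ be a cube of side $r$, and apply this in $j$ successive generations. Since $\omega(N^{-i}r)\ge N^{-i}\omega(r)$, we get
\[
|\{p\in Q:|g(p)|<c_0N^{-j}\omega(r)\}|\le(1-N^{-n})^j|Q| .
\]
If $\inf_Q|g|\le\omega(r)$, then $|g|\le C\omega(r)$ on $Q$ by (G2), and the last estimate gives $\avint_Q\big|\log(|g|/\omega(r))\big|\le C$. If $\inf_Q|g|>\omega(r)$, then (G2) shows that $\log|g|$ varies by at most $C$ on $Q$.
\end{proof}

We now construct the map. Let $n\ge3$, and write points of $\R^n$ as $(x,z)\in\R^{n-1}\times\R$.

The function $\theta(x)=\sum_{i=1}^{n-1}2^i\cos x_i$ is not constant on any line. Indeed, let $v$ be the direction of the line and let $i$ be the largest index with $v_i\ne0$. The terms of frequency $|v_i|$ have total amplitude at least $2^i-\sum_{1\le j<i}2^j>0$. By analyticity, periodicity and compactness, $\theta$ oscillates by at least some $c_0>0$ on every segment of length $1$. For a large number $\mu$ put
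\[
W(x)=\sum_{k=0}^\infty\mu^{-k}\theta(\mu^{2k}x).
\]
This function is bounded and $\frac12$-H\"older continuous. On a segment of length $\mu^{-2k}$ the $k$th term oscillates by at least $c_0\mu^{-k}$, and the sum of the others by at most $C(n)\mu^{-k-1}$. So, for $\mu$ large, $W$ oscillates by at least $ct^{1/2}$ on every segment of length $t\le1$.

Let $H:\R\to\R^2\subset\R^{n-1}$ be Hilbert's square-filling curve, extended from $[0,1]$ to an even function of period $2$. It is bounded and $\frac12$-H\"older continuous, and it maps each interval of length $4^{-k}$ with endpoints in $4^{-k}\mathbb Z$ onto a square of side $2^{-k}$. Hence the image of an interval of length $t\le1$ contains a disc of radius $ct^{1/2}$. Define
\[
f(x,z)=\big(x+H(z+W(x)),\ z+W(x)\big).
\]

\begin{lemma}\label{map}
The map $f$ is a volume preserving homeomorphism with the gauge $\omega(t)=\max\{t,t^{1/4}\}$. It is not quasiconformal.
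\end{lemma}
\begin{proof}
The map $f$ is the composition of the shears $(x,z)\mapsto(x,z+W(x))$ and $(x,z)\mapsto(x+H(z),z)$. So it is a volume preserving homeomorphism, and it differs from the identity by a bounded map. Condition (G1) holds with $\beta=\frac14$, and (G2) follows from the H\"older continuity of $W$ and $H$.

Let $\Delta$ be a disc of radius $t\le1$. Being two-dimensional, it contains a segment $I$ of length $t$ on which $z$ is constant. On $I$ the function $\zeta=z+W(x)$ covers an interval of length $ct^{1/2}$. So $H(\zeta)$ covers a disc of radius $c't^{1/4}$. Both $x$ and $\zeta$ vary by at most $Ct^{1/2}$ on $I$. Hence $f(\Delta)$ $(Ct^{1/4})$-fills a disc of radius $c't^{1/4}$. This proves (G3) for $t\le t_0(\varepsilon)$. For $t\ge t_1(\varepsilon)$, the set $f(\Delta)$ $\varepsilon$-fills $\Delta$ itself. For $t_0(\varepsilon)<t<t_1(\varepsilon)$, use a subdisc of radius $t_0(\varepsilon)$.

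Finally, the image of a small ball of radius $t$ has measure $|\B|t^n$ and diameter at least $ct^{1/4}$. A quasiconformal homeomorphism of $\R^n$ is quasisymmetric, and so satisfies $(\operatorname{diam}f(B))^n\le C|f(B)|$ for all balls $B$. Thus $f$ is not quasiconformal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $\mathcal S$ be the semigroup generated by $f$ and the bi-Lipschitz homeomorphisms of $\R^n$. Assign the cost $0$ to similarities, the cost $1$ to $f$, and the cost $L$ to an $L$-bi-Lipschitz map, where $L$ is a positive integer. Let $\ell(g)$ be the least total cost of a factorization of $g$. If $\ell(g)\le k$, then $g$ is a composition of at most $2k+1$ maps, each of which is $f$, a similarity or a $k$-bi-Lipschitz map. Lemmas \ref{gauge} and \ref{map} give \eqref{logs}, and Lemma \ref{space} gives the space $X$. It satisfies (X3) because the diffeomorphisms in (X3) are bi-Lipschitz.

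(ii) Let $f(x)=(x_1+x_2^2,x_2,\dots,x_n)$. It is not quasiconformal, since $\det Df=1$ and $|Df|$ is unbounded. Let $\mathcal S$ be the group generated by $f$ and the similarities, and let $\ell(g)$ be the least number of factors $f^{\pm1}$ in a factorization of $g$. Then $|g|^2$ is a nonzero polynomial of degree at most $2^{\ell(g)+1}$. For a nonzero polynomial $P$, the seminorm $[\log|P|]_{\BMO}$ is bounded in terms of the degree \cite{NSV}. So \eqref{logs} holds, and $f$ is an automorphism of the space given by Lemma \ref{space}.
\end{proof}

\end{document}
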